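\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vp}{\varphi}
\newcommand{\kn}{\mathbin{\ooalign{$\bigcirc$\cr\hidewidth$\wedge$\hidewidth\cr}}}
\numberwithin{equation}{section}

\begin{document}

\title[Ricci flow and curvature operator of the second kind]{The Ricci flow does not preserve positive curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluck and Li proved that the three-dimensional Ricci flow preserves $\alpha$-positivity of the curvature operator of the second kind for every $\alpha$, and asked what happens in higher dimensions. We show that in dimensions $n\geq 6$ none of these conditions is preserved on closed manifolds, apart from positive scalar curvature. The same holds for $n=4,5$ when $\alpha$ lies outside one short interval. In particular, positivity itself is not preserved in any dimension $n\geq 4$. In large dimensions, the result extends to all symmetric convex cones of eigenvalues that contain the positive orthant.
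\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold $(M^n,g)$ acts on symmetric two-tensors as well as on two-forms. The \emph{curvature operator of the second kind} is the symmetric bilinear form
\begin{equation}\label{eq def}
\mathring R(\vp,\psi)=\sum_{i,j,k,l}R_{ijkl}\vp_{il}\psi_{jk}
\end{equation}
on the space $S^2_0(T_pM)$ of traceless symmetric two-tensors. Let $\lambda_1\leq\dots\leq\lambda_N$ be its eigenvalues, where $N=\frac{(n-1)(n+2)}{2}$. For $\alpha\in[1,N]$, one calls $\mathring R$ \emph{$\alpha$-positive} if
\[
\lambda_1+\dots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}>0
\]
at every point, and \emph{$\alpha$-nonnegative} if the weak inequality holds. The last term is omitted when $\alpha=N$. These conditions range from positivity of $\mathring R$, at $\alpha=1$, to positive scalar curvature, at $\alpha=N$.

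We first recall how they are related to the Ricci flow. Nishikawa \cite{Nis86} conjectured that closed manifolds with $\mathring R>0$ are diffeomorphic to spherical space forms. This was proved by Cao, Gursky and Tran \cite{CGT23} assuming only two-positivity. The hypothesis was relaxed to three-positivity by Li \cite{Li24} and to $\frac{10}{3}$-positivity by Cheng and Wang \cite{CW26}. Li \cite{Li22} also showed that $4\frac12$-positivity implies positive isotropic curvature, and conjectured that $(n+\frac{n-2}{n})$-positivity suffices for the sphere theorem. None of these proofs follows $\mathring R$ along the flow. Each passes at the initial time to another curvature condition, such as the PIC1 condition of Brendle \cite{Br08}. In dimension three, however, the conditions on $\mathring R$ are themselves preserved.

\begin{theorem}[Fluck and Li \cite{FL24}]\label{thm FL}
For every $\alpha\in[1,5]$, the Ricci flow on a closed three-manifold preserves $\alpha$-positivity and $\alpha$-nonnegativity of $\mathring R$.
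\end{theorem}

Fluck and Li \cite[Section 1]{FL24} asked whether the Ricci flow preserves $\alpha$-positivity or $\alpha$-nonnegativity for some $\alpha$ in higher dimensions. It does for $\alpha=N$, by Hamilton \cite{Ha82}. Our main result is that for $n\geq 6$ this is the only case.

\begin{theorem}\label{thm main}
Let $n\geq 6$ and $1\leq\alpha<N$. Then $\mathbb S^n$ carries a smooth metric with $\alpha$-positive curvature operator of the second kind whose Ricci flow, at some positive time, does not have $\alpha$-nonnegative curvature operator of the second kind.
\end{theorem}

In the two remaining dimensions we obtain the same conclusion for most values of $\alpha$.

\begin{theorem}\label{thm low}
The conclusion of Theorem \ref{thm main} also holds if
\begin{enumerate}
\item $n=4$ and $\alpha\in[1,\frac32)\cup(\frac52,9)$, or
\item $n=5$ and $\alpha\in[1,\frac{13}{6})\cup(\frac{12}{5},14)$.
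\end{enumerate}
\end{theorem}

Thus Nishikawa's condition $\mathring R>0$ is not preserved in any dimension $n\geq 4$. Neither are the conditions with $\alpha=3$, $\frac{10}{3}$, $4\frac12$ and $n+\frac{n-2}{n}$. This does not contradict Li's conjecture, but it shows that a proof by Ricci flow cannot rely on the hypothesis being preserved. We have not decided the cases $n=4$, $\alpha\in[\frac32,\frac52]$ and $n=5$, $\alpha\in[\frac{13}{6},\frac{12}{5}]$.

One may try to recover invariance by using another function of the eigenvalues. Examples are the conditions $\alpha^{-1}(\lambda_1+\dots+\lambda_\alpha)\geq-\theta\bar\lambda$ of Li \cite{Li25}, where $\bar\lambda$ is the average eigenvalue and $\theta\geq0$, and the G\aa rding cones. In large dimensions all such attempts fail. Call a closed convex cone $\Gamma\subsetneq\R^N$ \emph{admissible} if it contains $[0,\infty)^N$ and is invariant under permutations of the coordinates.

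\begin{theorem}\label{thm cones}
There is an integer $n_0$ with the following property. Let $n\geq n_0$, and let $\Gamma\subset\R^N$ be an admissible cone other than the half-space $\{\sum_i\lambda_i\geq0\}$. Then there is a Ricci flow on $\mathbb S^n$ for which $(\lambda_1,\dots,\lambda_N)$ lies in the interior of $\Gamma$ everywhere at time zero, and lies outside $\Gamma$ at some point at a later time.
\end{theorem}

In all three theorems, $\mathbb S^n$ can be replaced by any closed manifold having a metric that satisfies the strict condition. That metric needs to be changed only in an arbitrarily small ball.

The proofs have an analytic and an algebraic part. The analytic part shows that if Hamilton's ODE leaves an admissible cone, then so does a Ricci flow on a closed manifold. The algebraic part exhibits curvature tensors at which the ODE leaves the cone. There we use Li's technique of evaluating $\mathring R$ on the eigentensors of a model space \cite{Li22,Li23,Li24b}; our models are products of spheres and $\mathbb{CP}^2$. For earlier examples in which the Ricci flow destroys a sign condition on sectional or Ricci curvature, see Ni \cite{Ni04}, B\"ohm and Wilking \cite{BW07}, M\'aximo \cite{Ma11}, and Bettiol and Krishnan \cite{BeK23}.

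Section 2 fixes notation, and Section 3 contains the analytic part. The curvature tensors we need are constructed in Section 4. Theorems \ref{thm main} and \ref{thm low} are proved in Section 5, and Theorem \ref{thm cones} in Section 6.

\section{The curvature operator of the second kind}

Let $(V,g)$ be a Euclidean space of dimension $n\geq4$ with orthonormal basis $e_1,\dots,e_n$. We write $u\odot v=u\otimes v+v\otimes u$ and use the inner product $\langle\vp,\psi\rangle=\tr(\vp\psi)$ on symmetric two-tensors. The Kulkarni--Nomizu product is
\[
(A\kn A')_{ijkl}=A_{ik}A'_{jl}+A_{jl}A'_{ik}-A_{il}A'_{jk}-A_{jk}A'_{il}.
\]
Our sign convention is that $R_{ijij}$ is a sectional curvature. Thus $I=\frac12g\kn g$ is the curvature tensor of the unit sphere, and $\mathring I$ is the identity.

For an algebraic curvature tensor $R$ and $\vp\in S^2_0(V)$, we abbreviate $\mathring R(\vp,\vp)$ to $R[\vp]$. From \eqref{eq def} we get, for $i\neq j$ and $\sum_ix_i=0$,
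\begin{gather}
R\Big[\tfrac1{\sqrt2}e_i\odot e_j\Big]=R_{ijij},\qquad
R\Big[\sum_i x_i\,e_i\otimes e_i\Big]=-\sum_{i\neq j}R_{ijij}x_ix_j,\label{eq diag}\\
(A\kn A')[\vp]=2\tr(A\vp A'\vp)-2\langle A,\vp\rangle\langle A',\vp\rangle.\label{eq KN}
\end{gather}
In particular $(A\kn g)[\vp]=2\tr(A\vp^2)$, which is nonnegative if $A\geq0$. We also recall that the average eigenvalue of $\mathring R$ equals the average of the $R_{ijij}$ over $i\neq j$. Indeed, both are $O(n)$-invariant linear functions of $R$ that take the value $1$ at $I$.

Along the Ricci flow, in an evolving orthonormal frame, one has
\begin{equation}\label{eq flow}
\partial_tR=\Delta R+2Q(R),
\end{equation}
where
\begin{equation}\label{eq Q}
Q(R)_{ijkl}=\sum_{p,q}\Big(\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\Big);
\end{equation}
see \cite{Ha86} or \cite[Chapter 2]{Br10}. We shall use the identity \cite[Lemma 2.1]{BW08}
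\begin{equation}\label{eq shift}
Q(R+tI)=Q(R)+t\Ric(R)\kn g+(n-1)t^2I.
\end{equation}

Let $\Gamma$ be an admissible cone, and let $\mathcal W$ be the set of vectors $w$ in its dual cone with $\sum_iw_i=1$. Then $\mathcal W$ is a nonempty compact convex subset of $[0,1]^N$, invariant under permutations. It reduces to the point $(\frac1N,\dots,\frac1N)$ exactly when $\Gamma=\{\sum_i\lambda_i\geq0\}$. Put
\[
\kappa=\max_{w\in\mathcal W}w_1,\qquad
f(R)=\min_{w\in\mathcal W}\sum_iw_i\lambda_i.
\]
The eigenvalues of $\mathring R$ lie in $\Gamma$ if and only if $f(R)\geq0$, and in its interior if and only if $f(R)>0$. For $\alpha$-nonnegativity, $\mathcal W$ is given by $0\leq w_i\leq1/\alpha$ and $\sum_iw_i=1$, so that $\kappa=1/\alpha$.

The diagonal of a symmetric matrix is a convex combination of permutations of its vector of eigenvalues. Therefore $f$ is the minimum of the linear functions
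\begin{equation}\label{eq L}
L(R)=\sum_iw_iR[\vp_i],
\end{equation}
taken over all $w\in\mathcal W$ and all orthonormal bases $\{\vp_i\}$ of $S^2_0(V)$. It follows that $f$ is concave, Lipschitz, positively homogeneous and $O(n)$-invariant, and that
\begin{equation}\label{eq f}
f(R+tI)=f(R)+t,\qquad f(R+A\kn g)\geq f(R)\ \text{ if }A\geq0.
\end{equation}

\begin{definition}
An \emph{exit pair} for $\Gamma$ consists of an algebraic curvature tensor $R$ and a linear function $L\geq f$ such that
\[
L(R)=f(R)=0\quad\text{and}\quad L(Q(R))<0.
\]
\end{definition}

\section{From the ODE to the flow}

In this section we reduce the theorems to finding exit pairs.

\begin{proposition}\label{prop flow}
Let $\Gamma$ be an admissible cone that has an exit pair. Let $(M^n,\bar g)$ be closed with $f(R_{\bar g})>0$, and let $\Omega\subset M$ be open and nonempty. Then there is a smooth metric with $f>0$, equal to $\bar g$ outside $\Omega$, whose Ricci flow has $f<0$ at some point at some positive time.
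\end{proposition}

We begin by moving the exit pair to a point where $f$ is well approximated by a linear function.

\begin{lemma}\label{lem regular}
If $\Gamma$ has an exit pair, then it has an exit pair $(R_0,L)$ with $L(I)=1$ and
\begin{equation}\label{eq regular}
f(R)=L(R)+O(|R-R_0|^2)\quad\text{as }R\to R_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $(R_*,L_*)$ be an exit pair, and write $Q_*=Q(R_*)$ and $L_*(Q_*)=-c<0$. By Alexandrov's theorem, the concave function $f$ has a second order Taylor expansion at almost every point. For small $s>0$, choose such a point $R_s$ with $|R_s-R_*-sQ_*|\leq s^2$, and let $L_s$ be the differential of $f$ at $R_s$. The $L_s$ are uniformly bounded. By homogeneity, concavity and \eqref{eq f}, they satisfy $L_s(R_s)=f(R_s)$, $L_s\geq f$ and $L_s(I)=1$. Since $L_s(R_*)\geq f(R_*)=0$, we obtain
\[
sL_s(Q_*)+O(s^2)=L_s(R_s)-L_s(R_*)\leq f(R_s)\leq L_*(R_s)=-cs+O(s^2).
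\]
Hence $L_s(Q_*)\leq-c+O(s)$. The tensor $R_0=R_s-f(R_s)I$ satisfies $f(R_0)=L_s(R_0)=0$ and tends to $R_*$ as $s\to0$. So $(R_0,L_s)$ is an exit pair for small $s$. By \eqref{eq f}, the Taylor expansion of $f$ at $R_s$ gives \eqref{eq regular}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop flow}]
Take $(R_0,L)$ as in Lemma \ref{lem regular}, and fix $\epsilon>0$ with
\begin{equation}\label{eq eps}
n\epsilon+L(Q(R_0))<0.
\end{equation}
For a metric $h$ and a function $v$, the formula for a conformal change gives
\begin{equation}\label{eq conf}
f(R_{e^{-2v}h})=e^{2v}f(R_h+A_v\kn h),\qquad A_v=\nabla^2v+dv\otimes dv-\tfrac12|dv|^2h.
\end{equation}
Below, $\delta$ is the Euclidean metric, $D$ is the Euclidean derivative, and $B_r$ is the Euclidean ball of radius $r$ about the origin.

\emph{Step 1: a local model.} Near $0\in\R^n$, consider the metric
\[
h^0_{ij}=\delta_{ij}-\tfrac13\sum_{k,l}(R_0)_{ikjl}x_kx_l,
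\]
and let $h=e^{-2u}h^0$, where $u$ is a homogeneous quartic polynomial to be chosen. Both metrics have curvature $R_0$ at the origin. Both are invariant under $x\mapsto-x$, so they have $\nabla R=0$ there. We write the curvature of each metric in its own orthonormal frame that is parallel along geodesics from $0$. The components are then $R_0+O(|x|^2)$, and $L(R_{h^0})=q(x)+O(|x|^3)$ for a quadratic form $q$. By \eqref{eq regular} and \eqref{eq conf},
\[
f(R_h)=q(x)+L(D^2u\kn\delta)+O(|x|^3).
\]
Here $L(D^2u\kn\delta)=\sum a_{ij}\partial_i\partial_ju$ for a constant symmetric matrix $(a_{ij})$ with trace $2L(I)=2$. This operator maps quartic forms onto quadratic forms. Indeed, its adjoint for the inner product $(P_1,P_2)\mapsto P_1(\partial)P_2$ is multiplication by the nonzero polynomial $\sum a_{ij}x_ix_j$, which is injective. So we can choose $u$ such that
\[
f(R_h)=\epsilon|x|^2+O(|x|^3).
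\]
In particular $f(R_h)\geq0$ near $0$. By \eqref{eq regular}, $L(R_h)$ has the same expansion, and hence
\begin{equation}\label{eq Lap}
L(\Delta R_h)=2n\epsilon\quad\text{at }x=0.
\end{equation}

\emph{Step 2: gluing.} The metric $h_*=e^{-|x|^2}h$ has curvature $R_0+2I$ at $0$, so $f(R_{h_*})=2$ there. We insert $h_*$ into $M$ with a logarithmic cutoff. This is an instance of Gromov's local flexibility, as developed by B\"ar and Hanke \cite{BH22}; we include the short argument.

Use $\bar g$-normal coordinates centered at a point of $\Omega$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\tau>0$, set
\[
\psi(x)=\zeta\Big(\frac{\log|x|}{\log\tau}\Big),\qquad g_*=(1-\psi)\bar g+\psi h_*.
\]
Then $g_*=h_*$ on $B_{\tau^2}$ and $g_*=\bar g$ outside $B_\tau$. Both $\bar g$ and $h_*$ agree with $\delta$ to first order at $0$, and $|x||D\psi|+|x|^2|D^2\psi|\leq C/|\log\tau|$. Therefore, uniformly on $B_\tau$ as $\tau\to0$, we have $g_*\to\delta$, $Dg_*\to0$ and
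\[
D^2g_*=(1-\psi)D^2\bar g(0)+\psi D^2h_*(0)+o(1).
\]
This gives $R_{g_*}=(1-\psi)R_{\bar g}(0)+\psi R_{h_*}(0)+o(1)$. Since $f$ is concave, we can fix $\tau$ so small that $f(R_{g_*})>0$ on $M$.

\emph{Step 3: returning to the boundary of the cone.} For $\eta\in[0,1]$ and small $r>0$, put
\[
\chi(x)=\eta+(1-\eta)\zeta(|x|/r),
\]
where we now take $\zeta$ nondecreasing. Let $v$ be the smooth radial function with $Dv=\chi\,x$ and $v=\frac12|x|^2$ outside $B_{2r}$. Then $D^2v\geq\chi\delta$ and $|Dv|=\chi|x|$. The Christoffel symbols of $h$ are $O(|x|)$. So if $r$ is small enough, independently of $\eta$, then $2r<\tau^2$ and on $B_{2r}$ we have $f(R_h)\geq0$ and
\[
A_v\geq\chi(1-C|x|^2)\delta\geq\tfrac12\chi h.
\]
Fix such an $r$. Define $g_\eta=e^{-2v}h$ on $B_{2r}$ and $g_\eta=g_*$ elsewhere. These metrics are smooth and depend smoothly on $\eta\in[0,1]$. By \eqref{eq f} and \eqref{eq conf}, $f(R_{g_\eta})\geq e^{2v}\chi$ on $B_{2r}$. Hence $f(R_{g_\eta})>0$ on $M$ whenever $\eta>0$. For $\eta=0$, the metric is a constant multiple of $h$ on $B_r$.

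\emph{Step 4: the flow.} By the standard estimates of \cite[Sections 13 and 14]{Ha82}, the Ricci flows starting at the $g_\eta$ exist on a common interval $[0,t_0]$. On this interval each covariant derivative of the curvature is bounded uniformly in $\eta$. Let $\ell_\eta(t)$ be the value of $L$ on the curvature at $x=0$ and time $t$, computed in the evolving orthonormal frame that starts from the normalized coordinate frame. By \eqref{eq flow}, $|\ell_\eta''|\leq C$ uniformly in $\eta$.

We have $\ell_0(0)=0$. By \eqref{eq flow}, \eqref{eq eps}, \eqref{eq Lap} and scaling, $\ell_0'(0)=-2c$ for some $c>0$. Thus, for all small $\eta$,
\[
\ell_\eta(t)\leq C\eta-ct+Ct^2.
\]
Choosing first $t>0$ and then $\eta>0$ small makes $\ell_\eta(t)<0$. Since $f\leq L$, the metric $g_\eta$ has the required properties.
\end{proof}

\section{Model curvature tensors}

Split $V=U\oplus B$, where $U$ is spanned by $e_1,\dots,e_m$ and $B$ by the remaining $d=n-m$ basis vectors. We assume $m,d\geq2$. Let $P_U$ and $P_B$ be the orthogonal projections. There is an orthogonal decomposition
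\begin{equation}\label{eq split}
S^2_0(V)=\R\sigma\oplus S^2_0(U)\oplus(U\odot B)\oplus S^2_0(B),\qquad\sigma=\frac{d\,P_U-m\,P_B}{\sqrt{mdn}}.
\end{equation}
It diagonalizes $\mathring R$ on $\mathbb S^m\times\mathbb S^d$; see \cite{Li23,Li24b}. Define
\[
R(a,b,c)=\tfrac a2P_U\kn P_U+b\,P_U\kn P_B+\tfrac c2P_B\kn P_B.
\]
This tensor has sectional curvature $a$ on $U$, $c$ on $B$, and $b$ on the mixed coordinate planes.

\begin{lemma}\label{lem abc}
The curvature operator of the second kind of $R(a,b,c)$ acts on the four summands of \eqref{eq split} by the scalars
\begin{equation}\label{eq nu}
\frac{2mdb-d(m-1)a-m(d-1)c}{n},\qquad a,\qquad b,\qquad c,
\end{equation}
respectively. Moreover $Q(R(a,b,c))=R(a',b',c')$, where
\[
a'=(m-1)a^2+db^2,\quad b'=b\big(b+(m-1)a+(d-1)c\big),\quad c'=(d-1)c^2+mb^2.
\]
\end{lemma}

\begin{proof}
For $\vp\in S^2_0(V)$, formula \eqref{eq KN} gives
\[
R(a,b,c)[\vp]=a|P_U\vp P_U|^2+2b|P_U\vp P_B|^2+c|P_B\vp P_B|^2+(2b-a-c)\langle P_U,\vp\rangle^2.
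\]
The first assertion follows, since $\langle P_U,\sigma\rangle^2=md/n$. The tensor $Q(R(a,b,c))$ is invariant under $O(m)\times O(d)$, so it has the form $R(a',b',c')$. Writing $K_{ij}$ for the coordinate sectional curvatures of $R(a,b,c)$, we get from \eqref{eq Q} that $Q_{ijij}=K_{ij}^2+\sum_{k\neq i,j}K_{ik}K_{jk}$. This gives $a'$, $b'$ and $c'$.
\end{proof}

We next add a term that affects $\mathring R$ only on $U\odot B$, but changes $Q$ on the other summands. In the rest of this section, $i,j$ denote indices in $U$ and $r,s$ denote indices in $B$.

Let $m=2$ or $m=8$. Let $B_1\subset B$ be a sum of disjoint coordinate blocks of dimension $m$, and put $d_1=\dim B_1$. Identify each block with the complex numbers or the octonions, respectively. Let $\gamma_1,\dots,\gamma_m$ act on each block as left multiplication by the elements of an orthonormal basis, and as zero on the orthogonal complement of $B_1$ in $B$. Then
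\[
\gamma_i^T\gamma_j+\gamma_j^T\gamma_i=2\delta_{ij}P_{B_1}.
\]
Set $\omega_{ij}=-\gamma_i^T\gamma_j$ for $i\neq j$, and $\omega_{ii}=0$. The entries $\omega_{ij}^{rs}$ are skew in $i,j$ and in $r,s$. For $i\neq j$, the map $\omega_{ij}$ is orthogonal on $B_1$. Define
\[
T_{ijrs}=\tfrac23\omega_{ij}^{rs},\qquad T_{irjs}=\tfrac13\omega_{ij}^{rs},
\]
extend by the symmetries of a curvature tensor, and let all other components vanish. The Bianchi identity holds because
\[
T_{ijrs}+T_{irsj}+T_{isjr}=(\tfrac23-\tfrac13-\tfrac13)\omega_{ij}^{rs}=0.
\]
Every nonzero component of $T$ has four distinct indices. In particular $\Ric(T)=0$.

\begin{lemma}\label{lem T}
Let $S=R(a,1,0)+T$, and let $a',b',c'$ be the values given by Lemma \ref{lem abc} for $R(a,1,0)$.
\begin{enumerate}
\item The operator $\mathring S$ preserves \eqref{eq split}. It acts by $\frac dn(2m-(m-1)a)$ on $\sigma$, by $a$ on $S^2_0(U)$, and by $0$ on $S^2_0(B)$. Its eigenvalues on $U\odot B$ lie in $[0,m]$.
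\item For $i\neq j$ and $r\neq s$,
\begin{align*}
Q(S)_{ijij}&=a'+\tfrac13d_1,\\
Q(S)_{irir}&=b'-\tfrac13(m-1)|P_{B_1}e_r|^2,\\
Q(S)_{rsrs}&=c'+\tfrac13\textstyle\sum_{i,j}(\omega_{ij}^{rs})^2.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\vp\in S^2_0(V)$, let $\xi_i=\sum_r\vp_{ir}e_r$ and $E=\sum\omega_{ij}^{rs}\vp_{ir}\vp_{js}$. In \eqref{eq def}, the index patterns $ijrs$ and $rsij$ each contribute $-\frac23E$ to $T[\vp]$. The patterns $irjs$ and $risj$ each contribute $-\frac13E$. The patterns $irsj$ and $rijs$ contribute nothing, as $\vp$ is symmetric. Thus $T[\vp]=-2E$, which depends only on the component of $\vp$ in $U\odot B$. If $\vp\in U\odot B$, then $|\vp|^2=2\sum_i|\xi_i|^2$ and
\[
S[\vp]=2\sum_i|\xi_i|^2-2E=2\Big|\sum_i\gamma_i\xi_i\Big|^2+2\sum_i|\xi_i-P_{B_1}\xi_i|^2.
\]
This lies between $0$ and $m|\vp|^2$. The rest follows from Lemma \ref{lem abc}.

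(2) For any two distinct indices $k,l$,
\[
Q(S)_{klkl}=\sum_{p,q}\big(\tfrac12S_{klpq}^2+S_{kpkq}S_{lplq}-S_{kplq}S_{lpkq}\big).
\]
The middle term involves only $R(a,1,0)$. In each of the other two terms, both factors have the same set of indices. So both factors come from $T$ if these indices are distinct, and both come from $R(a,1,0)$ otherwise. Hence $Q(S)_{klkl}=Q(R(a,1,0))_{klkl}+Q(T)_{klkl}$. Finally,
\begin{align*}
Q(T)_{ijij}&=(\tfrac29+\tfrac19)\textstyle\sum_{r,s}(\omega_{ij}^{rs})^2,\\
Q(T)_{irir}&=(\tfrac19-\tfrac49)\textstyle\sum_{j,s}(\omega_{ij}^{rs})^2,\\
Q(T)_{rsrs}&=(\tfrac29+\tfrac19)\textstyle\sum_{i,j}(\omega_{ij}^{rs})^2,
\end{align*}
where in each line the two coefficients come from the first and the last term, respectively.
\end{proof}

\section{$\alpha$-positivity}

We construct exit pairs in three ranges of $\alpha$. For small $\alpha$, a single tensor with $\mathring R\geq0$ suffices.

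\begin{proposition}\label{prop small}
The $\alpha$-nonnegative cone has an exit pair if $n=4$ and $\alpha<\frac32$, if $n=5$ and $\alpha<\frac{13}6$, or if $n\geq6$ and $\alpha\leq\frac73$.
\end{proposition}

\begin{proof}
Take $m=2$, $d=n-2$, $B_1=\operatorname{span}\{e_3,e_4\}$ and $S=R(4,1,0)+T$. By Lemma \ref{lem T}, $\mathring S\geq0$ and $\mathring S$ vanishes on $\R\sigma\oplus S^2_0(B)$. This space has dimension at least three, so $f(S)=0$.

Here $(a',b',c')=(16+d,5,2)$. By Lemma \ref{lem T}, the coordinate sectional curvatures of $Q(S)$ are obtained from those of $R(a',b',c')$ by adding $\frac23$ on the planes $12$ and $34$, and $-\frac13$ on the planes $13$, $14$, $23$ and $24$. On a diagonal tensor whose first four entries are $x,x,y,y$, these corrections contribute $-\frac43(x-y)^2$, by \eqref{eq diag}. For $\sigma$ we have $(x-y)^2=\frac{n}{2d}$, and \eqref{eq nu} gives
\[
R(a',b',c')[\sigma]=\frac{4-d^2}{n}=4-n.
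\]
Therefore
\[
Q(S)[\sigma]=-\theta_n,\qquad\theta_n=n-4+\frac{2n}{3(n-2)}.
\]
Note that $\theta_4=\frac43$, $\theta_5=\frac{19}9$, and $\theta_n\geq3$ for $n\geq6$.

If $n=4$, define $L$ by
\[
\alpha L(R)=R[\sigma]+(\alpha-1)R\big[\tfrac1{\sqrt2}e_3\odot e_4\big].
\]
Then $L$ has the form \eqref{eq L} and $L(S)=0$. Moreover $\alpha L(Q(S))=-\frac43+\frac83(\alpha-1)$, which is negative for $\alpha<\frac32$.

If $n\geq5$, consider the orthonormal tensors
\[
\psi_1=\tfrac1{\sqrt6}(e_3\otimes e_3+e_4\otimes e_4-2e_5\otimes e_5),\qquad\psi_2=\tfrac1{\sqrt2}e_3\odot e_5
\]
in $S^2_0(B)$. They satisfy $Q(S)[\psi_1]=2-\frac29$ and $Q(S)[\psi_2]=2$. With $x_+=\max\{x,0\}$, define
\[
\alpha L(R)=R[\sigma]+\min\{\alpha-1,1\}R[\psi_1]+(\alpha-2)_+R[\psi_2].
\]
Again $L$ has the form \eqref{eq L} and $L(S)=0$, while
\[
\alpha L(Q(S))\leq-\theta_n+\tfrac{16}9+2(\alpha-2)_+.
\]
This is negative in the stated ranges.
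\end{proof}

For intermediate $\alpha$, we add a constant to the curvature of $\mathbb S^{n-2}\times\R^2$.

\begin{proposition}\label{prop middle}
The $\alpha$-nonnegative cone has an exit pair if $n\geq4$ and $2+\frac2n<\alpha\leq2n-1$.
\end{proposition}

\begin{proof}
Take $m=n-2$ and $d=2$. Put $\mu=n-3>0$, $t=\frac{2\mu}{n\alpha}$ and $S=R(1+t,t,t)$. By Lemma \ref{lem abc}, $\mathring S$ acts by $(1-\alpha)t$ on $\sigma$, by $t$ on the $(2n-2)$-dimensional space $S^2_0(B)\oplus(U\odot B)$, and by $1+t$ on $S^2_0(U)$. Hence $f(S)=0$.

Choose $L$ of the form \eqref{eq L}, using a basis adapted to \eqref{eq split}, such that $\alpha L$ gives weight $1$ to $\sigma$, total weight $\min\{\alpha-1,2\}$ to $S^2_0(B)$, and total weight $(\alpha-3)_+$ to $U\odot B$. This is possible because $\alpha-3\leq2n-4=\dim(U\odot B)$. Then $L(S)=0$. By Lemma \ref{lem abc},
\[
Q(S)=(n-1)t^2I+R(\mu+2\mu t,\ \mu t,\ 0),
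\]
and the second term takes the value $(4\mu t-2\mu^2)/n=\mu t(\frac4n-\alpha)$ on $\sigma$. Using $\alpha t=2\mu/n$, we find
\begin{align*}
\alpha L(Q(S))&=\mu t\Big(\frac{2(n-1)}n+\frac4n-\alpha+(\alpha-3)_+\Big)\\
&=\mu t\Big(2+\frac2n-\min\{\alpha,3\}\Big)<0.\qedhere
\end{align*}
\end{proof}

For large $\alpha$, we use the Weyl tensor of $\mathbb{CP}^2$. This argument applies to general cones.

\begin{proposition}\label{prop large}
Let $n\geq4$, and let $\Gamma$ be an admissible cone other than $\{\sum_i\lambda_i\geq0\}$. If $\kappa<\frac1{2(n-1)}$, then $\Gamma$ has an exit pair.
\end{proposition}

\begin{proof}
Let $I_4+W$ be the curvature tensor of $\mathbb{CP}^2$ with holomorphic sectional curvature $2$. Here $I_4$ denotes $I$ in dimension four, and $\Ric(W)=0$. Since $\mathbb{CP}^2$ is symmetric with $\Ric=3g$, we have $Q(I_4+W)=3(I_4+W)$. So $Q(W)=3W$ by \eqref{eq shift}. By \cite{BK78}, the curvature operator of the second kind of $I_4+W$ has eigenvalues $-1$ and $2$, with multiplicities three and six. Hence $\mathring W$ has eigenvalues $-2$ and $1$ with these multiplicities.

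Extend $W$ by zero to $V$. Then $Q(W)=3W$ still holds, and the additional eigenvalues of $\mathring W$ vanish because $\Ric(W)=0$. Thus $f(W)\geq-6\kappa$.

The set $\mathcal W$ contains a nonconstant vector $w$ together with its permutations. Their pairings with the eigenvalues of $\mathring W$ are not all equal, and they have average zero because $\mathring W$ is traceless. Therefore $f(W)<0$.

Let $s=-1/f(W)\geq\frac1{6\kappa}$, and choose $L$ as in \eqref{eq L} with $L(W)=f(W)$. Then $L(I+sW)=f(I+sW)=0$, and by \eqref{eq shift},
\[
L(Q(I+sW))=L\big((n-1)I+3s^2W\big)=n-1-3s\leq n-1-\frac1{2\kappa}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm low}]
For the $\alpha$-nonnegative cone, $\kappa=1/\alpha$. So Proposition \ref{prop large} covers $2n-2<\alpha<N$, and Proposition \ref{prop middle} covers $2+\frac2n<\alpha\leq2n-1$. The number $2+\frac2n$ equals $\frac52$ for $n=4$ and $\frac{12}5$ for $n=5$, and it is at most $\frac73$ for $n\geq6$. Together with Proposition \ref{prop small}, this gives an exit pair in every case listed in the two theorems. Now apply Proposition \ref{prop flow} to the round sphere.
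\end{proof}

\section{Convex cones of eigenvalues}

For a general admissible cone, the weights in \eqref{eq L} can no longer be concentrated on a few eigentensors. We compensate for this by using the octonionic case of Lemma \ref{lem T}.

\begin{proof}[Proof of Theorem \ref{thm cones}]
By Proposition \ref{prop flow}, it is enough to find an exit pair. By Proposition \ref{prop large}, we may assume $\kappa\geq\frac1{2n}$. Throughout, $n$ is large, and all constants in $O(\cdot)$ are independent of $n$ and $\Gamma$.

Given a tensor $S$, choose an orthonormal eigenbasis $\vp_1,\dots,\vp_N$ of $\mathring S$ with nondecreasing eigenvalues. The minimum defining $f(S)$ is attained at some $w\in\mathcal W$ with $w_1\geq\dots\geq w_N$. Let $L$ be the corresponding function \eqref{eq L}, and put
\[
t=-f(S),\qquad R=S+tI.
\]
Then $L(R)=f(R)=0$. We shall choose $S$ so that $L(Q(R))<0$.

Every nonincreasing vector in $\mathcal W$ has $i$th entry at most $1/i$. In particular, each of its last $8n$ entries is at most $(2+o(1))n^{-2}$. We let $w^*\in\mathcal W$ be a nonincreasing vector with $w_1^*=\kappa$.

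\emph{Case 1: $\frac12\leq n\kappa\leq\frac{19}{20}$.} Take $m=2$ and $S=R(1,0,0)$. The eigenvalues of $\mathring S$ are $-\frac{n-2}n,0,\dots,0,1,1$. Order the eigenbasis so that $\sigma$ comes first, followed by $S^2_0(B)$, $U\odot B$ and $S^2_0(U)$. Comparing $w$ with $w^*$ gives
\[
0<\frac{n-2}n\kappa-O(n^{-2})\leq t\leq\kappa.
\]
We have $Q(S)=S$ and $\Ric(S)=P_U$. The quantity $(P_U\kn g)[\vp]$ vanishes on $S^2_0(B)$ and is at most $2$ for every unit $\vp$. Hence $L(P_U\kn g)=O(1/n)$. By \eqref{eq shift},
\[
L(Q(R))=t\big(-1+O(1/n)+(n-1)t\big)\leq t\big(-\tfrac1{20}+O(1/n)\big)<0.
\]

\emph{Case 2: $n\kappa\geq\frac{19}{20}$.} Take $m=8$, $d=n-8$, $d_1=8\lfloor d/8\rfloor$ and
\[
S=R\big(\tfrac{16}7+\beta,1,0\big)+T,\qquad\beta=\frac{500}{n\kappa}=O(1).
\]
By Lemma \ref{lem T}, we can take $\vp_1=\sigma$, with eigenvalue $-7d\beta/n$, followed by any orthonormal basis of $S^2_0(B)$, with eigenvalue $0$. The remaining $8d+35<8n$ eigentensors can be chosen in $U\odot B$, with eigenvalues in $[0,8]$, and in $S^2_0(U)$, with eigenvalue $\frac{16}7+\beta$. For any nonincreasing vector in $\mathcal W$, their weighted sum of eigenvalues lies in $[0,140/n]$. Comparing $w$ with $w^*$ therefore gives
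\[
\frac{7d\beta}n(\kappa-w_1)\leq\frac{140}n.
\]
So $\kappa-w_1\leq\frac{n\kappa}{25d}\leq\frac\kappa{20}$. Also $|t|\leq7\beta\kappa+140/n$. We conclude that
\begin{equation}\label{eq w1}
nw_1\geq\tfrac9{10},\qquad t=O(1/n).
\end{equation}

Next we estimate $Q(S)$ on the summands of \eqref{eq split}. Regard the complement of $B_1$ in $B$ as one more block, of dimension less than eight. If a nonzero component of $S$ has an index in some block, then all its indices lie in that block or in $U$. By \eqref{eq Q}, each component of $Q(S)$ with at least one index in $B$ is thus a sum of boundedly many bounded terms, and is $O(1)$. The other components are $O(n)$. Moreover, $S$ is invariant under changing the sign of any one block. Hence $Q(S)_{ijrs}$ and $Q(S)_{irjs}$, with $i,j$ in $U$ and $r,s$ in $B$, vanish unless $r$ and $s$ belong to the same block. For unit $\vp$, it follows that
\[
Q(S)[\vp]=O(1)\ \text{ on }U\odot B,\qquad Q(S)[\vp]=O(n)\ \text{ on }S^2_0(U).
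\]
These two summands carry total weights $O(1/n)$ and $O(n^{-2})$, respectively. So they contribute $O(1/n)$ to $L(Q(S))$.

The diagonal entries of $\sigma$ are $\sqrt{d/(8n)}$ on $U$ and $O(1/n)$ on $B$. By Lemma \ref{lem T}, $Q(S)_{ijij}=\frac43n+O(1)$ for distinct $i,j$ in $U$. Hence \eqref{eq diag} gives
\[
Q(S)[\sigma]=-56\cdot\tfrac18\cdot\tfrac43n+O(1)=-\tfrac{28}3n+O(1).
\]

The average of $Q(S)[\vp]$ over an orthonormal basis of $S^2_0(B)$ is the average sectional curvature of $Q(S)$ on $B$. By Lemma \ref{lem T}, this is
\[
8+\frac{56\,d_1}{3d(d-1)}=8+O(1/n).
\]
Order the basis of $S^2_0(B)$ so that the values $Q(S)[\vp]$ are nondecreasing. The weights are nonincreasing and have sum at most one. By Chebyshev's sum inequality, $S^2_0(B)$ contributes at most $8+O(1/n)$ to $L(Q(S))$.

Finally, $\Ric(S)$ is $O(n)$ on $U$ and equals $8$ on $B$. Thus $L(\Ric(S)\kn g)=O(nw_1)+O(1)$. By \eqref{eq w1}, the last two terms of \eqref{eq shift} contribute $O(w_1)$ to $L(Q(R))$. Altogether,
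\[
L(Q(R))\leq-\big(\tfrac{28}3-O(1/n)\big)nw_1+8+O(1/n)\leq-\tfrac25+O(1/n),
\]
which is negative for large $n$.
\end{proof}

\begin{remark}
The assumption that $\Gamma$ contains $[0,\infty)^N$ cannot simply be dropped. By \eqref{eq shift}, the linearization of $Q$ at $I$ acts by $0$ on Weyl tensors and by $n-2$ on the traceless Ricci part, whereas $Q(I)=(n-1)I$. Hence the cone $\sum_i(\lambda_i-\bar\lambda)^2\leq\epsilon\bar\lambda^2$, $\bar\lambda\geq0$, is invariant under Hamilton's ODE when $\epsilon=\epsilon(n)>0$ is small. It is therefore preserved by the Ricci flow, by the maximum principle of \cite{Ha86}.
\end{remark}

\begin{thebibliography}{CGT23}

\bibitem[BH22]{BH22} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022); arXiv:1809.05703.

\bibitem[BeK23]{BeK23} R. G. Bettiol and A. M. Krishnan, \emph{Ricci flow does not preserve positive sectional curvature in dimension four}, Calc. Var. Partial Differential Equations 62 (2023).

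\bibitem[BW07]{BW07} C. B\"ohm and B. Wilking, \emph{Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature}, Geom. Funct. Anal. 17 (2007).

\bibitem[BW08]{BW08} C. B\"ohm and B. Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).

\bibitem[BK78]{BK78} J.-P. Bourguignon and H. Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem[Br08]{Br08} S. Brendle, \emph{A general convergence result for the Ricci flow in higher dimensions}, Duke Math. J. 145 (2008).

\bibitem[Br10]{Br10} S. Brendle, \emph{Ricci flow and the sphere theorem}, Grad. Stud. Math. 111, Amer. Math. Soc., 2010.

\bibitem[CGT23]{CGT23} X. Cao, M. J. Gursky and H. Tran, \emph{Curvature of the second kind and a conjecture of Nishikawa}, Comment. Math. Helv. 98 (2023).

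\bibitem[CW26]{CW26} H. Cheng and K. Wang, \emph{Sphere theorems for $\frac{10}{3}$-positive curvature operator of the second kind}, arXiv:2610.26269.

\bibitem[FL24]{FL24} H. Fluck and X. Li, \emph{The curvature operator of the second kind in dimension three}, J. Geom. Anal. 34 (2024); arXiv:2303.17663.

\bibitem[Ha82]{Ha82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem[Ha86]{Ha86} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem[Li22]{Li22} X. Li, \emph{Manifolds with $4\frac12$-positive curvature operator of the second kind}, J. Geom. Anal. 32 (2022).

\bibitem[Li23]{Li23} X. Li, \emph{K\"ahler surfaces with six-positive curvature operator of the second kind}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem[Li24a]{Li24} X. Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, Commun. Contemp. Math. 26 (2024).

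\bibitem[Li24b]{Li24b} X. Li, \emph{Product manifolds and the curvature operator of the second kind}, Pacific J. Math. 332 (2024).

\bibitem[Li25]{Li25} X. Li, \emph{New sphere theorems under curvature operator of the second kind}, J. Lond. Math. Soc. (2025).

\bibitem[Ma11]{Ma11} D. M\'aximo, \emph{Non-negative Ricci curvature on closed manifolds under Ricci flow}, Proc. Amer. Math. Soc. 139 (2011); arXiv:0911.1827.

\bibitem[Ni04]{Ni04} L. Ni, \emph{Ricci flow and nonnegativity of sectional curvature}, Math. Res. Lett. 11 (2004).

\bibitem[Nis86]{Nis86} S. Nishikawa, \emph{On deformation of Riemannian metrics and manifolds with positive curvature operator}, Lecture Notes in Math. 1201, Springer, 1986.

\end{thebibliography}

\end{document}
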